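# Alternation of every order passes from local to global in threshold networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the general threshold model, each vertex of a network responds to its active neighbours through a set function. Chen, Li, Shan, Sun and Zhang conjectured that the expected spread is alternating of order $k$ in the seed set whenever all local functions are. The case $k=2$ is the theorem of Mossel and Roch. We prove the conjecture for every $k$. The result also holds at every finite deadline and for arbitrary transmission delays. The proof treats the Tawn–Molchanov coefficients of the local functions as a signed law of live edges and decomposes this law along geodesic trees. For two competing cascades, we show that exactly one order of alternation is lost. In particular, local alternation of order three makes competitive payoffs submodular, whereas local submodularity does not.

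*Keywords:* completely alternating; general threshold model; influence maximization; Möbius inversion; submodularity; Tawn–Molchanov process.

## 1. Introduction

Spreading on a network is commonly described in one of two ways. In a *live-edge model*, a random subgraph is drawn once, and everything reachable from a seed set $S$ becomes active. In the larger class of *general threshold models*, a vertex $v$ becomes active when a function $f_v$ of the active set reaches a uniform random threshold. Kempe, Kleinberg and Tardos [12] observed that the expected spread $\sigma(S)$ is monotone and submodular in live-edge models. They conjectured the same for all threshold models with monotone submodular local functions, and Mossel and Roch [14] proved this by a coupling argument.

Monotonicity and submodularity are the first two of Choquet's conditions of *alternation* [8]. Chen, Li, Shan, Sun and Zhang [6] proposed the following refinement, writing "AD-$k$" for alternation of order $k$.

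> **Conjecture** [6]. If every $f_v$ is alternating of order $k$, then so is $\sigma$.

The case $k=1$ is elementary and $k=2$ is the result of [14]. In [6], the conjecture is proved for acyclic graphs and for $k=\infty$. The latter case is that of live-edge models (cf. also [16]). To our knowledge, every order $3\le k<\infty$ has remained open on graphs with cycles. Functions of finite order need not even be close to functions of infinite order, cf. [9] for $k=2$.

Our starting point comes from extreme value theory. Building on [17, 13], Strokorb and Schlather [18] expand a completely alternating function as a mixture of the maps $A\mapsto\mathbf 1\{A\cap Q\ne\varnothing\}$. The weights are found by Möbius inversion and parameterize their *Tawn–Molchanov process*. We keep these weights when they are no longer non-negative. Some positivity survives, as is known from the theory of capacities [5]:

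| Local function | Weights on the sets $Q$ | Events of non-negative weight |
|---|---|---|
| alternating of order $\infty$ | probability measure | all events |
| alternating of order $k$ | signed measure of mass one | $\{B\subset Q,\ A\cap Q=\varnothing\}$ with $\lvert B\rvert\le k$ |

Every threshold model thereby becomes a live-edge model with a signed law (Lemma 5). A $k$th difference of the spread is the weight of the event that $k$ given vertices reach a target while the seeds do not. We split this event according to the tree of shortest paths from these vertices. No vertex of that tree has more than $k$ children, and the vertices off the tree integrate out to a genuine probability law (Lemma 7). This proves the conjecture (Theorem 6) without using [14].

Theorem 6 also covers finite deadlines and unequal delays. For $k=2$, we know of such statements only for live-edge models, for example [7, 10]. A similar restriction applies to the submodularity results for competing cascades in [1, 4, 11], and several competitive threshold models are known not to be submodular [3]. Suppose that a vertex joins the party whose signal takes it over its threshold. We prove that local alternation of order $k+1$ then yields payoffs of order $k$ (Theorem 14), and that order $k$ is not enough (Example 15).

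Section 2 sets up the signed model and Section 3 proves the conjecture. Section 4 gathers consequences. Section 5 treats competition and does not depend on Section 4.

## 2. Foundations and definitions

### 2.1. Notation for alternating functions and threshold networks

Let $V$ be a finite set. For $f:2^V\to\mathbb R$ and disjoint $A,B\subset V$ with $B\neq\varnothing$, put
$$
D_f(B\mid A):=\sum_{I\subset B}(-1)^{|I|+1}f(A\cup I).
$$

**Definition 1.** Let $k\in\mathbb N\cup\{\infty\}$. The function $f$ is *$k$-alternating* if $D_f(B\mid A)\ge0$ for all disjoint $A,B$ with $1\le|B|\le k$.

Order one means non-decreasing, order two means non-decreasing and submodular, and order $\infty$ means completely alternating. For each $k$, these functions form a closed convex cone that contains the constants.

A *threshold network* on $V$ consists of

- non-decreasing *local functions* $f_v:2^V\to[0,1]$ with $f_v(\varnothing)=0$,
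- *delays* $\ell(u,v)\in(0,\infty)$ for $u,v\in V$,
- independent *thresholds* $U_v$, uniform on $(0,1]$.

The underlying graph is encoded by the arguments on which each $f_v$ depends. A *path* is a directed path without repeated vertices in the complete directed graph on $V$. Its *length* is the sum of its delays, and a single vertex is a path of length zero. The delays are *generic* if distinct paths with at least one edge have distinct lengths. This excludes only finitely many hyperplanes of delays.

Let $K\subset V$ carry prescribed times $a\in[0,\infty)^K$, and put $h_v(A):=\mathbf 1\{f_v(A)\ge U_v\}$. The *activation times* $T\in[0,\infty]^V$ are defined by
$$
T_v=a_v\quad(v\in K),\qquad
T_v=\inf\bigl\{s\ge0: h_v(\{u:T_u+\ell(u,v)\le s\})=1\bigr\}\quad(v\notin K).
\tag{1}
$$

System (1) has exactly one solution for any non-decreasing rules $h_v:2^V\to\{0,1\}$ with $h_v(\varnothing)=0$. Indeed, whether $T_v\le s$ is decided by the activations up to time $s-\min\ell$, so the solution is determined on successive time intervals. A finite $T_v$ with $v\notin K$ equals $T_u+\ell(u,v)$ for some $u$. Iterating, it equals $a_y$ plus the length of a path from some $y\in K$ along which the activation times increase. In particular, $T$ has finitely many possible values.

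*Seeding* $S$ means taking $K=S$ and $a=0$. We then write $A_t(S):=\{v:T_v\le t\}$ for $t<\infty$, and $A_\infty(S):=\{v:T_v<\infty\}$. Note that $A_\infty(S)=A_t(S)$ once $t$ exceeds all path lengths. For a *reward* $w:2^V\to\mathbb R$, the *spread* at time $t$ is
$$
\sigma_t(S):=\mathbb E\,w(A_t(S)).
$$
Unit delays give $A_{t+1}=A_t\cup\{v:f_v(A_t)\ge U_v\}$, which is the model of [12, 14, 6]. The conjecture concerns $t=\infty$ and $w(A)=|A|$.

**Example 2 (Linear thresholds).** Let $c_u\ge0$, $k\ge2$ and
$$
f(A)=1-\Bigl(1-\sum_{u\in A}c_u\Bigr)_+^{k-1}.
$$
This is a linear rule whose threshold is the minimum of $k-1$ uniform variables. It is $k$-alternating. To see this, apply $j\le k-1$ operations $\psi\mapsto\psi-\psi(\cdot+c)$ with $c\ge0$ to $\psi(x)=(1-x)_+^{k-1}$. The result is a non-negative mixture of shifts of $(1-x)_+^{k-1-j}$, where the power zero means $\mathbf 1\{x<1\}$. It is non-negative and non-increasing, so one further difference is still non-negative.

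**Example 3 (The hierarchy is strict).** For $k\in\mathbb N$, let $f(A)$ equal $0$, $1-1/k$ or $1$ according as $|A|=0$, $|A|=1$ or $|A|\ge2$. In these three cases, $D_f(B\mid A)$ equals $1-|B|/k$, $1/k$ and $0$. Hence $f$ is $k$-alternating, and it is not $(k+1)$-alternating if $|V|>k$.

### 2.2. A signed live-edge model

For $f:2^V\to\mathbb R$ with $f(\varnothing)=0$, define a signed measure on the subsets $Q\subset V$ by
$$
\tau_f(Q):=\sum_{I\subset Q}(-1)^{|I|}\bigl(1-f((V\setminus Q)\cup I)\bigr).
$$
For $Q\ne\varnothing$, this is the formula for the Tawn–Molchanov coefficient $\tau^V_Q$ in [18, Theorem 8(b)]. We extend our notation by $D_f(\varnothing\mid A):=1-f(A)$, which is non-negative for a local function.

**Lemma 4.** *The measure $\tau_f$ has total mass one, and $f(A)=\tau_f\{Q:Q\cap A\ne\varnothing\}$. For disjoint $A,B\subset V$,*
$$
\tau_f\{Q:B\subset Q,\ Q\cap A=\varnothing\}=D_f(B\mid A).\tag{2}
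$$

*Proof.* By definition, $\tau_f$ is the Möbius transform of $J\mapsto1-f(V\setminus J)$. Thus $\tau_f\{Q:Q\cap A=\varnothing\}=1-f(A)$. This gives the first two claims and (2) for $B=\varnothing$. For $B\ne\varnothing$, integrate the inclusion–exclusion identity
$$
\mathbf 1\{B\subset Q,\ Q\cap A=\varnothing\}=\sum_{I\subset B}(-1)^{|I|+1}\mathbf 1\{Q\cap(A\cup I)\ne\varnothing\}.\tag{3}
$$
∎

A *configuration* is a family $\omega=(Q_v)_{v\in V}$ of subsets of $V$. The edge $u\to v$ is *live* if $u\in Q_v$. We equip the finite set of configurations with the signed product measure
$$
\tau:=\bigotimes_{v\in V}\tau_{f_v}.
$$
Let $T^\omega$ solve (1) for the rules $h_v(A)=\mathbf 1\{A\cap Q_v\ne\varnothing\}$, that is,
$$
T^\omega_v=a_v\quad(v\in K),\qquad T^\omega_v=\min_{u\in Q_v}\bigl(T^\omega_u+\ell(u,v)\bigr)\quad(v\notin K).\tag{4}
$$
This vector depends only on $(Q_v)_{v\notin K}$. If $T^\omega_v$ is finite, it equals $a_y$ plus the length of a live path from some $y\in K$ to $v$.

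**Lemma 5.** *For all $K$, $a$ and $z\in[0,\infty]^V$, we have $\tau\{T^\omega=z\}=\mathbb P(T=z)$.*

*Proof.* Both sides vanish unless $z=a$ on $K$, so assume this. For $v\notin K$, put
$$
N_v^-:=\{u:z_u+\ell(u,v)<z_v\},\qquad N_v:=\{u:z_u+\ell(u,v)\le z_v\}.
$$
For any rules $h_v$, uniqueness shows that the solution of (1) is $z$ if and only if $z$ satisfies each equation. The equation at $v\notin K$ requires $h_v(N_v^-)=0$ and, if $z_v<\infty$, also $h_v(N_v)=1$. Hence the indicator that the solution equals $z$ is
$$
\prod_{v\notin K:\,z_v<\infty}\bigl(h_v(N_v)-h_v(N_v^-)\bigr)\prod_{v\notin K:\,z_v=\infty}\bigl(1-h_v(N_v^-)\bigr).
$$
Both $\mathbb P$ and $\tau$ are product measures whose factors have mass one. Under each of them, $h_v(A)$ integrates to $f_v(A)$ (cf. Lemma 4). So the two integrals of the displayed product agree. ∎

Thus the vector of activation times has a genuine probability law under $\tau$, even though $\tau$ is signed.

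## 3. Geodesic trees and alternation of the spread

**Theorem 6.** *Let $k\in\mathbb N\cup\{\infty\}$. If all local functions $f_v$ and the reward $w$ are $k$-alternating, then $\sigma_t$ is $k$-alternating for all delays and all $t\in[0,\infty]$. In particular, the conjecture of* [6] *holds.*

Fix a *target* $o\in V$. Let $\delta(u)=\delta_\omega(u)$ be the smallest length of a live path from $u$ to $o$, and put $\delta(S):=\min_{u\in S}\delta(u)$, with $\min\varnothing=\infty$. If $S$ is seeded, then $T_o^\omega=\delta(S)$.

By a *tree* we mean a tree $\Gamma$ on a vertex set $W\ni o$ whose edges are directed towards $o$. For $x\in W$, let $C_x$ be the set of children of $x$, and let $d(x)$ be the length of the path in $\Gamma$ from $x$ to $o$. For $F\subset V\setminus W$ and finite $t\ge\max_W d$, consider the event
$$
\mathcal E(\Gamma,F,t):=\bigl\{\omega:\ C_x\subset Q_x\text{ and }\delta(x)=d(x)\text{ for all }x\in W,\quad \delta(y)>t\text{ for all }y\in F\bigr\}.
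$$
It says that $\Gamma$ is live, that it admits no shortcut, and that $F$ is farther than $t$ from the target. The next lemma is the main step.

**Lemma 7.** *Suppose that no path from $F$ to $o$ has length exactly $t$. Let $T$ be the activation times of the threshold network with*
$$
K=W\cup F,\qquad a_x=t-d(x)\quad(x\in W),\qquad a_y=0\quad(y\in F).
$$
*For $x\in W$, put $Z_x(T):=\{u:T_u+\ell(u,x)<a_x\}$. Then $Z_x(T)\cap C_x=\varnothing$, and*
$$
\tau\bigl(\mathcal E(\Gamma,F,t)\bigr)=\mathbb E\prod_{x\in W}D_{f_x}\bigl(C_x\mid Z_x(T)\bigr).\tag{5}
$$
*In particular, this weight is non-negative if all local functions are $k$-alternating and $|C_x|\le k$ for all $x\in W$.*

*Proof.* A child $c$ of $x$ satisfies $a_c+\ell(c,x)=a_x$, so $c\notin Z_x$. Let $T^\omega$ solve (4) for the same $K$ and $a$. We claim that
$$
\mathcal E(\Gamma,F,t)=\bigl\{\omega:\ C_x\subset Q_x\text{ and }Q_x\cap Z_x(T^\omega)=\varnothing\text{ for all }x\in W\bigr\}.\tag{6}
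$$
The tree is live on both sides of (6).

First, let $\omega$ belong to the right-hand side. Then every live edge $u\to v$ satisfies
$$
T_v^\omega\le T_u^\omega+\ell(u,v).
$$
For $v\notin K$ this follows from (4). For $v\in F$ it holds because $T^\omega_v=0$. For $v\in W$ it is the condition $u\notin Z_v(T^\omega)$. Summing along a live path from $y\in K$ to $o$, and using $T^\omega_o=t$, we obtain
$$
\delta(y)\ge t-a_y.
$$
For $y\in W$ this reads $\delta(y)\ge d(y)$, and equality holds since $\Gamma$ is live. For $y\in F$ it reads $\delta(y)\ge t$, and equality is excluded by assumption. So $\omega\in\mathcal E(\Gamma,F,t)$.

Conversely, suppose that $\Gamma$ is live and that $u\in Q_x\cap Z_x(T^\omega)$ for some $x\in W$. There are $y\in K$ and a live path from $y$ to $u$ of length $T_u^\omega-a_y$. Continue this path by the edge $u\to x$ and then along $\Gamma$. The resulting live walk from $y$ to $o$ has length
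$$
T_u^\omega-a_y+\ell(u,x)+d(x)<a_x-a_y+d(x)=t-a_y.
$$
Thus $\delta(y)<d(y)$ if $y\in W$, and $\delta(y)<t$ if $y\in F$. In either case $\omega\notin\mathcal E(\Gamma,F,t)$. This proves (6).

Now split (6) according to the value $z$ of $T^\omega$. The event $\{T^\omega=z\}$ involves only the coordinates outside $K$. Once $z$ is fixed, the condition at $x\in W$ involves only $Q_x$. The coordinates in $F$ are unrestricted and contribute the factor one. By (2),
$$
\tau\bigl(\mathcal E(\Gamma,F,t)\bigr)=\sum_z\tau\{T^\omega=z\}\prod_{x\in W}D_{f_x}\bigl(C_x\mid Z_x(z)\bigr).
$$
Lemma 5 turns this into (5). ∎

For $\varnothing\ne B\subset V$, let $\mathcal T(B)$ be the set of trees that contain $B$ and are the union of their paths from $B$ to $o$. The subtrees at different children of a vertex are disjoint, and each of them meets $B$. Therefore
$$
|C_x|\le|B|\qquad\text{for all }\Gamma\in\mathcal T(B)\text{ and }x\in W.\tag{7}
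$$

Assume that the delays are generic and that $\delta$ is finite on $B$. Then each $b\in B$ has a unique shortest live path to $o$. Two of these paths coincide from any common vertex onwards. Their union thus belongs to $\mathcal T(B)$, and we call it the *geodesic tree* of $B$. By uniqueness of shortest paths, a given $\Gamma\in\mathcal T(B)$ is the geodesic tree of $B$ if and only if $\Gamma$ is live and $\delta=d$ on $W$.

*Proof of Theorem 6.* We may assume $t<\infty$.

*Reduction to one target.* If $w(V)=w(\varnothing)$, then $w$ is constant and there is nothing to prove. Otherwise, adjoin a new vertex $o$ on which no old local function depends. Give it incoming delays one and the $k$-alternating local function
$$
f_o(A):=\frac{w(A\cap V)-w(\varnothing)}{w(V)-w(\varnothing)}.
$$
The activation times of the old vertices do not change, and for $S\subset V$,
$$
\sigma_t(S)=w(\varnothing)+\bigl(w(V)-w(\varnothing)\bigr)\,\mathbb P(T_o\le t+1).
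$$
It therefore suffices to show, for every network with $k$-alternating local functions, every target $o$ and every finite $t$, that $p(S):=\mathbb P(o\in A_t(S))$ is $k$-alternating.

*Differences as weights.* Let $R(\omega):=\{u:\delta(u)\le t\}$. Lemma 5 gives $p(S)=\tau\{S\cap R\ne\varnothing\}$. By (3), for disjoint $S$ and $B\ne\varnothing$,
$$
D_p(B\mid S)=\tau\{B\subset R,\ S\cap R=\varnothing\}.\tag{8}
$$

*Removal of ties.* The map $\omega\mapsto R(\omega)$ depends on $(\ell,t)$ only through the finite list of paths of length at most $t$. Increase $t$ slightly, so that this list is unchanged and no path has length exactly $t$. Both properties persist under small changes of $\ell$, so we may also take $\ell$ generic. Since $\tau$ does not depend on $(\ell,t)$, the right-hand side of (8) is unaffected.

*Decomposition.* On the event in (8), the geodesic tree of $B$ exists. Its vertices lie in $R$ and hence outside $S$. So the event is the disjoint union of the events $\mathcal E(\Gamma,S,t)$ over all $\Gamma\in\mathcal T(B)$ with $W\cap S=\varnothing$ and $\max_W d\le t$. Lemma 7 yields
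$$
D_p(B\mid S)=\sum_{\Gamma}\mathbb E\prod_{x\in W}D_{f_x}\bigl(C_x\mid Z_x(T)\bigr),\tag{9}
$$
where $T$ depends on $\Gamma$ as in that lemma. If $|B|\le k$, every factor is non-negative by (7). ∎

**Remark 8.** For $k=\infty$, the measure $\tau$ is a probability measure and (8) already finishes the proof. This is the argument of [12], and $R$ is the reverse reachable set of [2]. For finite $k$, the sign comes from the decomposition (9).

**Remark 9.** The order in Theorem 6 cannot be improved, and the hypothesis cannot be weakened. Consider the *star* with leaf set $N$ and centre $o$, in which $f_o=f$ depends only on $N$ and all other local functions vanish. For $w(A)=|A|$ and $S\subset N$, we have $\sigma_\infty(S)=|S|+f(S)$. On $N$, the spread and $f$ thus have the same differences of every order at least two.

## 4. Direct consequences of Theorem 6

In this section, the local functions and the reward are $k$-alternating.

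### 4.1. Random delays, discounting and seed selection

**Corollary 10.** *Let the delays be random and independent of the thresholds, with an arbitrary joint law. Let $m$ be a finite measure on $[0,\infty]$. Then*
$$
S\mapsto\mathbb E\int w(A_t(S))\,m(\mathrm dt)
$$
*is $k$-alternating.*

*Proof.* Condition on the delays and integrate the inequalities of Theorem 6. ∎

For instance, an exponential density $m$ and $w(A)=|A|$ give the discounted reward $\mathbb E\sum_v e^{-\lambda T_v}$.

**Corollary 11.** *Let $k\ge2$ and $w(\varnothing)=0$. For every objective in Corollary 10 and every bound on the number of seeds, greedy selection attains at least a fraction $1-1/e$ of the optimum.*

*Proof.* The objective is non-decreasing and submodular, and it vanishes at $\varnothing$. For such functions, this is the guarantee of Nemhauser, Wolsey and Fisher [15]. ∎

In particular, the greedy guarantee holds under a deadline in every submodular threshold model.

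### 4.2. Bonferroni inequalities and random seeding

Orders above two give information that submodularity does not. Write $\sigma=\sigma_t$.

**Corollary 12.**

(a) *If $w(\varnothing)=0$ and $1\le j<k$, then*
$$
\sum_{I\subset S,\ 1\le|I|\le j}(-1)^{|I|+1}D_\sigma(I\mid\varnothing)
$$
*is an upper bound on $\sigma(S)$ for odd $j$ and a lower bound for even $j$. It involves only seed sets of size at most $j$.*

(b) *Let $S_q$ contain each vertex independently with probability $q$, and put $\varphi(q):=\mathbb E\,\sigma(S_q)$. Then $(-1)^{j+1}\varphi^{(j)}\ge0$ on $[0,1]$ for all integers $1\le j\le k$.*

*Proof.* (a) Order $S$ linearly. If $|Q\cap S|=n\ge1$, then
$$
1-\sum_{i=1}^j(-1)^{i+1}\binom ni=(-1)^j\binom{n-1}{j}.
$$
The last binomial coefficient counts the $(j+1)$-subsets of $Q\cap S$ that contain the first element of $Q\cap S$. Integrate w.r.t. $\tau_\sigma$ and use (2). The difference between $\sigma(S)$ and the sum in (a) is then
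$$
(-1)^j\sum_{B\subset S,\ |B|=j+1}D_\sigma\bigl(B\mid\{s\in S:s<\min B\}\bigr).
$$
All summands are non-negative by Theorem 6.

(b) The expectation is multilinear in the individual seeding probabilities. Differentiation gives
$$
(-1)^{j+1}\varphi^{(j)}(q)=j!\sum_{|B|=j}\mathbb E\,D_\sigma(B\mid S_q\setminus B)\ge0.
$$
∎

## 5. Competing cascades: the role of the third order

Throughout this section, the delays are generic. Independent delays with non-atomic laws are almost surely generic, so Theorem 14 below extends to them by averaging.

Fix a set $S'$ of *red* seeds and choose a set $S\subset V\setminus S'$ of *blue* seeds. Run the network with seed set $S\cup S'$. For each activated vertex $v$ that is not a seed, there is exactly one $u$ with $T_v=T_u+\ell(u,v)$. Indeed, two such vertices would give distinct paths of length $T_v$ from the seeds to $v$. We call $u$ the *parent* of $v$. Its signal is the one that takes $v$ over its threshold.

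**Definition 13.** Each activated vertex that is not a seed takes the colour of its parent. For a target $o$ and $t\in[0,\infty]$, let $\gamma(S)$ and $\rho(S)$ be the probabilities that $o$ belongs to $A_t(S\cup S')$ and is blue or red, respectively. We call $\gamma$ the *gain* and $\beta(S):=\rho(\varnothing)-\rho(S)$ the *blocking effect*.

These objectives are analogous to those studied in [1] and in [4, 11], respectively.

**Theorem 14.** *If all local functions are $(k+1)$-alternating, then $\gamma$ and $\beta$ are $k$-alternating on the subsets of $V\setminus S'$.*

*Proof.* As before, we may assume that $t$ is finite and that no path has length exactly $t$. For given seed sets, the colours are a function of the activation times, so Lemma 5 applies to them. In a configuration $\omega$, the parents of an activated target trace its shortest live path from the seeds. Hence $o$ has the colour of the seed with the smallest value of $\delta$. This seed is unique, because distinct vertices have distinct finite values of $\delta$.

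Put
$$
R:=\{u:\delta(u)\le t,\ \delta(u)<\delta(S')\},
$$
which does not depend on $S$. Then
$$
\gamma(S)=\tau\{S\cap R\ne\varnothing\},\qquad
\beta(S)=\tau\{\delta(S')\le t,\ S\cap R\ne\varnothing\}.
$$
Let $S,B\subset V\setminus S'$ be disjoint with $1\le|B|\le k$. Split the event $\{B\subset R,\ S\cap R=\varnothing\}$ into the part $\mathcal G$ on which $\delta(S')>t$ and the part $\mathcal G'$ on which $\delta(S')\le t$. By (3),
$$
D_\gamma(B\mid S)=\tau(\mathcal G)+\tau(\mathcal G'),\qquad D_\beta(B\mid S)=\tau(\mathcal G').
$$

The event $\mathcal G$ says that $\delta\le t$ on $B$ and $\delta>t$ on $S\cup S'$. This is the event in (8) with $S\cup S'$ in place of $S$. Thus $\tau(\mathcal G)\ge0$.

On $\mathcal G'$, let $r$ be the red seed nearest to $o$, and put $F_r:=(S\cup S')\setminus\{r\}$. Then $\delta<\delta(r)$ on $B$ and $\delta>\delta(r)$ on $F_r$. Distinguishing $r$ and the geodesic tree of $B\cup\{r\}$, we see that $\mathcal G'$ is the disjoint union of the events
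$$
\mathcal E\bigl(\Gamma,F_r,d(r)\bigr).
$$
Here $r$ ranges over $S'$, and $\Gamma$ ranges over the trees in $\mathcal T(B\cup\{r\})$ with
$$
W\cap F_r=\varnothing\qquad\text{and}\qquad d(b)<d(r)\le t\quad\text{for all }b\in B.
$$
For each such tree, $d(r)=\max_W d>0$. By genericity, no path from $F_r$ to $o$ has length $d(r)$. So Lemma 7 applies with deadline $d(r)$. By (7), each vertex of $\Gamma$ has at most $k+1$ children. Consequently $\tau(\mathcal G')\ge0$. ∎

The additional order is needed for the path from the nearest rival. It cannot be saved for any finite $k$.

**Example 15.** Consider the star of Remark 9 with $t=\infty$ and a single red leaf $r$.

(a) Let $f$ be any local function that is $k$-alternating but not $(k+1)$-alternating. Then $D_f(B\cup\{r\}\mid A)<0$ for some disjoint sets $A$, $B$, $\{r\}$ with $|B|=k$. Give $r$ the largest delay to $o$. For sets $S$ of blue leaves,
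$$
\beta(S)=f(\{r\})-f(S\cup\{r\})+f(S).
$$
Hence $D_\beta(B\mid A)=D_f(B\cup\{r\}\mid A)<0$.

(b) Let $f$ be the $k$-alternating function of Example 3 on $N=B\cup\{r,c\}$, where $|B|=k$. Choose $\ell(b,o)<\ell(r,o)<\ell(c,o)$ for all $b\in B$. For $I\subset B$,
$$
\gamma(I\cup\{c\})=f(I)+1-f(I\cup\{r\}).
$$
Hence $D_\gamma(B\mid\{c\})=-1/k<0$. For $k=2$, the gain takes the values $1/2$, $1/2$, $1$ as the two elements of $B$ are added to $\{c\}$. It is not submodular, although all local functions are.

**Corollary 16.** *Let all local functions be $3$-alternating. At every deadline, the expected number of blue vertices and the expected reduction in the number of red vertices are non-decreasing and submodular in the blue seed set. Greedy selection attains at least a fraction $1-1/e$ of the best response to $S'$ for either objective.*

*Proof.* Sum the case $k=2$ of Theorem 14 over all targets. Both sums vanish at $\varnothing$, so [15] applies. ∎

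**Remark 17.** Theorem 14 covers non-negative weighted counts of vertices, whereas Theorem 6 allows any $k$-alternating reward. The reduction to one target is not available under competition, because an adjoined vertex would record only the colour of its parent. We do not know whether some fixed local order makes every submodular reward of the blue set submodular in the blue seeds.
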